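\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bS}{\mathbf S}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\bd}{\mathbf d}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}{\operatorname{av}}
\newcommand{\LPL}{\mathrm{LPL}}
\newcommand{\OP}{O_{\mathrm P}}
\newcommand{\oP}{o_{\mathrm P}}

\title{Series estimation of the pairwise interaction function of a Gibbs point process: a correction and a short proof}
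\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pairwise interaction Gibbs point process is described by an activity and a function of the distance between two points. Ba, Coeurjolly and Cuevas-Pacheco estimate the logarithm of this function by maximizing the pseudolikelihood over a truncated orthogonal series. They state a rate of convergence and a pointwise central limit theorem. We show that both statements fail as printed, and we give a short, self-contained proof of a corrected theorem. The rate, which is smaller than the printed one, follows from one inequality obtained by looking at isolated points. Asymptotic normality follows from an integration by parts. We assume neither mixing nor nondegeneracy of the variance.
\end{abstract}

\section{Introduction}

Gibbs point processes model spatial patterns whose points attract or repel one another. In the stationary and isotropic pairwise case, the rate at which a point appears at a location $u$, given a configuration $\bx$, is
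\begin{equation}\label{pipp}
\lambda(u,\bx)=\beta\prod_{v\in\bx}\phi(|v-u|).
\end{equation}
Ba, Coeurjolly and Cuevas-Pacheco \cite{BCC} estimate $g=\log\phi$ from one pattern observed in a large window. They keep $K$ terms of an orthogonal expansion of $g$ and fit the coefficients by pseudolikelihood. Their Theorem~1 gives (i) the existence and the rate of the estimator and (ii) its pointwise asymptotic normality. Numbering refers to the arXiv version of \cite{BCC}.

We look for a simple proof of this theorem. It cannot be proved at its printed strength, because it is false. Under its hypotheses the bias can dominate the standard deviation, the maximizer can fail to exist, and the rate can fail when the weight of the basis does not match the geometry of $\mathbb R^d$. We give an example of each failure and prove a corrected theorem. Remark~\ref{rem:compare} says where our result is stronger than the printed one and where it falls short.

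We know of no other proof or correction of the theorem. The closest work, and the ideas we take from it, are the following.
\begin{itemize}
\item The argument in \cite{BCC} combines moment formulas of all orders, ergodic theorems and positivity for infinite matrices, expansions of the Hessian, and a central limit theorem imported from \cite{CL}. We use none of these results. We do keep the idea of testing the curvature on neighbourhoods with zero or one point. We count such neighbourhoods with the identity between isolated points and empty space used in \cite{CM}.
\item For independent data, exponential families of growing dimension are treated in \cite{Portnoy,BS}. The localization by concavity and the role of the ratio between uniform and quadratic norms come from there. Our lower bound on $e^t-1-t$ is of the kind used in \cite{Bach}.
\item Conditional centering replaces mixing in \cite{JK,CJ,BCD,CL} and, more recently, in \cite{Deb}. General functionals of Gibbs processes are handled in \cite{HOS} under a non-percolation condition. Stein's method with the integration by parts \eqref{ibp} is due to Torrisi \cite{Torrisi}; see also \cite{CR} for the variance and \cite{Bolthausen} for the use of characteristic functions. Following the effect of one observation on a random Hessian is a standard device in high-dimensional regression \cite{EK}.
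\end{itemize}

Our proof treats coefficient vectors as functions, so that its basic estimates do not depend on $K$. Part (i) then takes a few lines. For part (ii), one computation gives both a fourth moment bound and the Gaussian limit. The only outside tools are the Georgii--Nguyen--Zessin formula and the mean ergodic theorem.

Sections~\ref{sec:gpp} and~\ref{sec:meth} describe the model and the estimator. Section~\ref{sec:asymp} states the results, Section~\ref{sec:ex} gives the counterexamples and Section~\ref{sec:concl} concludes. Complete proofs are in the Supplementary Material that follows the references.

\section{Pairwise interaction Gibbs point processes}\label{sec:gpp}

We write $|u|$ for length, $|W|$ for volume, $\#\bx$ for cardinality and $B(u,r)$ for a closed ball. Fix $\delta\ge0$ and $R>0$, and put $\tilde R=R+\delta$. The function $\phi$ equals $0$ on $[0,\delta]$, equals $e^g$ on $(\delta,\tilde R]$ with $g$ bounded, and equals $1$ beyond $\tilde R$.

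As in \cite{BCC}, either $\delta>0$ or $g\le0$. Hence there is a constant $\bar\lambda\ge1$ such that $\lambda(u,\bx)\le\bar\lambda$ whenever the points of $\bx$ are more than $\delta$ apart. A point process $\bX$ is Gibbs with conditional intensity \eqref{pipp} if it satisfies the Georgii--Nguyen--Zessin (GNZ) formula \cite{NZ}: for all measurable $k\ge0$,
\begin{equation}\label{gnz}
\EE\sum_{u\in\bX}k(u,\bX\setminus u)=\EE\int k(u,\bX)\lambda(u,\bX)\dd u .
\end{equation}

\section{Methodology}\label{sec:meth}

Let $(\varphi_k)_{k\ge1}$ be an orthonormal basis of $L^2([0,R],w(r)\dd r)$ with $\sup|\varphi_k|=O(k^m)$ for some $m\ge0$. Let $\mathcal S_m$ be the space of sequences $\by=(y_k)_{k\ge0}$ for which $\|\by\|_{\mathcal S_m}=|y_0|+\sum_{k\ge1}k^m|y_k|$ is finite. With $\mathcal B=\{x\in\mathbb R^d:\delta<|x|\le\tilde R\}$, set
\[
f_\by(x)=\mathbf 1_{\mathcal B}(x)\sum_{k\ge1}y_k\varphi_k(|x|-\delta),\qquad
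S_\by(u,\bx)=y_0+\sum_{v\in\bx}f_\by(v-u),
\]
and $\lambda(u,\bx;\by)=\mathbf 1\{\operatorname{dist}(u,\bx)>\delta\}\,e^{S_\by(u,\bx)}$. The hard core indicator is implicit in \cite{BCC}. The true parameter $\btheta^\star$ satisfies $\theta_0^\star=\log\beta$ and $f_{\btheta^\star}(x)=g(|x|)$ on $\mathcal B$.

Given a window $W=W_n$ and a cut-off $K=K_n$, let $V_n$ be the space of sequences that vanish after index $K$. The truncated log-pseudolikelihood is
\[
\LPL(\btheta)=\sum_{u\in\bX\cap W}S_{\btheta}(u,\bX\setminus u)-\int_W\lambda(u,\bX;\btheta)\dd u,\qquad \btheta\in V_n .
\]
An estimate $\hat\btheta\in V_n$ gives $\hat g(r)=\sum_{k=1}^K\hat\theta_k\varphi_k(r-\delta)$, with integrated squared error
\[
\mathrm{ISE}=\int_0^R(\hat g-g)^2(r+\delta)\,w(r)\dd r.
\]
The truncations of $\btheta^\star$ and $g$ are written $\btheta_K^\star$ and $g_K$.

We use the normalization of \cite{BCC},
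\[
s_n^2(r)=\tilde{\boldsymbol\varphi}^\top\mathbf A^{-1}\boldsymbol\Sigma\,\mathbf A^{-1}\tilde{\boldsymbol\varphi},\qquad
\tilde{\boldsymbol\varphi}=(0,\varphi_1(r-\delta),\dots,\varphi_K(r-\delta))^\top .
\]
Here $-\mathbf A$ is the expected Hessian of $\LPL$ at $\btheta_K^\star$. The matrix $\boldsymbol\Sigma$, called $\mathbf A_{K}(\btheta^\star)+\mathbf B_K(\btheta^\star)$ in \cite{BCC}, is the covariance of the first $K+1$ coordinates of the score at $\btheta^\star$. Neither $\hat g$ nor $s_n$ depends on the choice of a basis in $V_n$.

\section{Asymptotic properties}\label{sec:asymp}

\subsection{Conditions}

The following conditions are part of those of \cite{BCC}.
\begin{enumerate}[label=($\mathcal C$.\arabic*)]
\item The windows $W_n$ are convex, compact and increase to $\mathbb R^d$.\label{C1}
\item $\bX$ is a stationary Gibbs point process as in Section~\ref{sec:gpp}.
\item $K_n\to\infty$ and $\btheta^\star\in\mathcal S_m$.\label{C3}
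\end{enumerate}
Put $\nu=|W_n|$ and $a_K=\sum_{k>K}k^m|\theta_k^\star|$, so that $a_K\to0$. We measure errors in the norms
\[
\|\by\|_p^p=|y_0|^p+\int_{\mathcal B}|f_\by|^p\quad(p=2,4),\qquad \|\by\|=\|\by\|_2,\qquad \|\by\|_\infty=|y_0|+\sup|f_\by| .
\]
The norm $\|\cdot\|$ comes from an inner product $\langle\cdot,\cdot\rangle$. The approximation error and the rate are
\[
b_n=\|\btheta^\star-\btheta^\star_K\|,\qquad \varepsilon_n=\sqrt{K/\nu}+b_n.
\]
For $|x|=r$, let $\zeta_n(r)$ be the norm of the linear form $\by\mapsto f_\by(x)$ on $V_n$, and set
\[
\zeta_n=1+\sup_r\zeta_n(r),\qquad \eta_n=\zeta_n^2+\int_{\mathcal B}\zeta_n(|x|)^4\dd x .
\]
Then $\|\by\|_\infty\le\zeta_n\|\by\|$ on $V_n$. Expanding in an orthonormal basis gives $\int_{\mathcal B}\zeta_n(|x|)^2\dd x=K$. Hence $K\le|\mathcal B|\zeta_n^2$ and $\eta_n\le(K+1)\zeta_n^2$.

\subsection{Main results}

We first record what Theorem~1 of \cite{BCC} asserts. It assumes $a_KK^{1/2}\to0$, $\sup_r(r+\delta)^{d-1}/w(r)<\infty$, and a summability condition on the windows that holds in all our examples.
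\begin{enumerate}[label=(P\arabic*)]
\item If $K^{m\vee1}/\nu\to0$, then a maximizer of $\LPL$ exists, and $\|\hat\btheta-\btheta_K^\star\|_{\ell^2}^2$ and the ISE are $\OP(K^{m\vee1}/\nu+a_K^2K)$.\label{P1}
\item If $a_K^2K^{m+3}\nu^{-1/2}\to0$ and $K^{2(m+m\vee1+2)/3}/\nu\to0$, then $\{\hat g(r)-g(r)\}/s_n(r)$ is asymptotically $\mathcal N(0,1)$.\label{P2}
\end{enumerate}
Our corrected version is the following.

\begin{theorem}\label{thm}
Assume \ref{C1}--\ref{C3}.
\begin{enumerate}[(i)]
\item Let $\hat\btheta\in V_n$ satisfy $\LPL(\hat\btheta)\ge\LPL(\btheta_K^\star)$ with probability tending to one. If $\|\hat\btheta\|_\infty=\OP(1)$, then
\[
\|\hat\btheta-\btheta^\star\|=\OP(\varepsilon_n).
\]
If $\zeta_n\varepsilon_n\to0$, then with probability tending to one $\LPL$ has a unique maximizer $\hat\btheta$ on $V_n$, and $\|\hat\btheta-\btheta^\star_K\|_\infty=\OP(\zeta_n\varepsilon_n)$. In particular the rate above applies to it.
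\item Suppose that $\bX$ is ergodic, $\eta_n/\nu\to0$ and $\nu b_n^2\to0$. Suppose that, with probability tending to one, $\LPL$ has a maximizer $\hat\btheta$ on $V_n$, and that $\|\hat\btheta\|_\infty=\OP(1)$. By (i), this is automatic if $K\zeta_n^2/\nu\to0$. Then, for any $r=r_n\in(\delta,\tilde R)$ with $\zeta_n(r)>0$, we have $s_n(r)\asymp\zeta_n(r)\nu^{-1/2}$ and
\[
\frac{\hat g(r)-g_K(r)}{s_n(r)}\xrightarrow{d}\mathcal N(0,1).
\]
\end{enumerate}
\end{theorem}

In (ii), the centering $g_K(r)$ can be replaced by $g(r)$ exactly when $g(r)-g_K(r)=o(s_n(r))$. The theorem puts no condition on $w$. To return to the notation of \cite{BCC}, call the weight \emph{matched} if $(r+\delta)^{d-1}/w(r)$ is bounded above and away from zero.

\begin{corollary}\label{cor}
Assume \ref{C1}--\ref{C3} and a matched weight.
\begin{enumerate}[(i)]
\item Both $\|\hat\btheta-\btheta_K^\star\|^2_{\ell^2}$ and the ISE are $\OP(K/\nu+a_K^2K^{-2m})$ in each of these cases:
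\begin{enumerate}[(a)]
\item $\hat\btheta$ maximizes $\LPL$ on $V_n$ and $\|\hat\btheta\|_{\mathcal S_m}=\OP(1)$;
\item $\hat\btheta$ maximizes $\LPL$ on $\{\btheta\in V_n:\|\btheta\|_{\mathcal S_m}\le L\}$, for a fixed $L\ge\|\btheta^\star\|_{\mathcal S_m}$;
\item $a_KK^{1/2}\to0$, $K^{2m+2}/\nu\to0$, and $\hat\btheta$ is the maximizer on $V_n$, which exists with probability tending to one.
\end{enumerate}
\item In case (c), if $\bX$ is ergodic and $\nu a_K^2\to0$, then $\{\hat g(r)-g(r)\}/s_n(r)\xrightarrow{d}\mathcal N(0,1)$ for every $r\in(\delta,\tilde R)$ such that some $\varphi_k(r-\delta)$ is nonzero.
\end{enumerate}
\end{corollary}

\begin{proof}
In polar coordinates, $\|\cdot\|$ is equivalent to the $\ell^2$ norm. Hence $\zeta_n=O(K^{m+1/2})$ and $b_n=O(K^{-m}a_K)$. Also $\|\by\|_\infty=O(\|\by\|_{\mathcal S_m})$, which gives (i). For (ii), $\zeta_n(r)$ is eventually bounded away from zero, so $g(r)-g_K(r)=O(a_K)=o(s_n(r))$.
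\end{proof}

\begin{remark}[Comparison with the printed theorem]\label{rem:compare}
Condition ($\mathcal C$.3)(iv) of \cite{BCC} asks that $\hat\btheta\in\mathcal S_m$ for all $n$. The proof there uses constants that are uniform in the parameter, which amounts to a bound on $\hat\btheta$. Under that reading, and for a matched weight, case (a) gives \ref{P1} with a smaller rate and with no growth condition. Example~\ref{ex:weight} shows that the condition on the weight cannot be dropped.

In \ref{P2} we must add a condition on the bias, by Example~\ref{ex:bias}. We also assume ergodicity, which \cite{BCC} uses tacitly when it identifies spatial averages with expectations. We do not need the nondegeneracy condition ($\mathcal C$.4) of \cite{BCC}. The growth conditions compare as follows.
\begin{itemize}
\item For the cosine and Haar bases with a matched weight ($\delta>0$ or $d=1$), $\zeta_n^2\asymp K$. So $K^2/\nu\to0$ suffices. This is the condition of \ref{P2} for the cosine basis, and is weaker than its condition $K^{7/3}/\nu\to0$ for the Haar basis.
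\item For the planar Fourier--Bessel basis with $\delta=0$, the usual Bessel asymptotics give $\varphi_k(r)^2=O(\min(k,1/r))$. Hence $\zeta_n^2=O(K^2)$ and $\eta_n=O(K^2\log K)$. The printed condition $K^{7/3}/\nu\to0$ therefore suffices for a bounded maximizer. We prove existence and boundedness only when $K^3/\nu\to0$.
\item For a general basis with $m>0$, our condition $K^{2m+2}/\nu\to0$ is stronger than the printed one. Example~\ref{ex:exist} shows that the printed one is insufficient, but we do not claim that ours is sharp.
\end{itemize}
\end{remark}

\section{Counterexamples}\label{sec:ex}

Throughout this section $\delta=0$, $R=1$, the windows are centered cubes and $K$ is a power of $2$. The basis is the Haar system, so $w=1$, $m=1/2$, and $V_n$ corresponds to step functions on $K$ equal cells.

\begin{example}[The bias invalidates \ref{P2}]\label{ex:bias}
Let $d=1$ and $r=1/3$. Let $\chi_j$ be the Haar function whose support has length $2^{-j}$ and contains $r$, scaled so that $\chi_j(r)=1$. Take
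\[
g=-1+\sum_{j\in\{4,16,64,\dots\}}2^{-j}\chi_j\le0,\qquad K_n=2^{4^n/2},\qquad \nu=K^7 .
\]
Then $a_K\asymp K^{-2}$, so the hypotheses of \ref{P2} hold. Moreover $b_n\asymp K^{-3}$, $\zeta_n\asymp K^{1/2}$ and $g(r)-g_K(r)\sim K^{-2}$. Theorem~\ref{thm}(i) gives $\hat g(r)-g_K(r)=\OP(K^{-5/2})$, and \eqref{sn} below gives $s_n(r)\asymp K^{-3}$. Hence $\{\hat g(r)-g(r)\}/s_n(r)\to-\infty$ in probability. The faulty step in \cite{BCC} is the bound $s_n^{-1}(r)=O(\nu^{-1/2})$.
\end{example}

\begin{example}[The maximizer need not exist]\label{ex:exist}
Let $\bX$ be the unit Poisson process, so that $g=0$ and $a_K=0$. Suppose $\nu/K^d\to0$. The expected number of pairs $u\in\bX\cap W$, $v\in\bX\setminus u$ with $|u-v|\le1/K$ is $O(\nu/K^d)$. So, with probability tending to one, there is no such pair while $W$ contains a point of $\bX$. Lowering the fitted function on the first cell then leaves the sum in $\LPL$ unchanged and strictly decreases the integral. Thus there is no maximizer. This regime is allowed by \ref{P1} when $d\ge2$, and by \ref{P2} when $d\ge3$.

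Matching the weight does not help. Orthonormalizing the Haar system for $w(r)=r^{d-1}$ does not change the estimator. The new $\varphi_k$ is constant on two cells of mass at least of order $k^{-d}$ and vanishes elsewhere, so $m=d/2$. The regime is then allowed by \ref{P1} when $d\ge2$, and by \ref{P2} when $d\ge5$.
\end{example}

\begin{example}[The weight invalidates the rate in \ref{P1}]\label{ex:weight}
Keep the Poisson process, with $d=3$, $w=1$ and $\nu=K^7$. On each cell, $\zeta_n(r)^2$ is the inverse volume of the corresponding spherical shell. Hence $\zeta_n^2\asymp\zeta_n(r_n)^2\asymp K^3$ for $r_n=1/(2K)$. By Theorem~\ref{thm}(ii), $\hat g(r_n)$ is asymptotically normal with variance of order $K^3/\nu$. Since $\mathrm{ISE}\ge\hat g(r_n)^2/K$, the ISE is not $\OP(K/\nu)$.
\end{example}

In Examples~\ref{ex:bias} and~\ref{ex:weight} we even have $\|\hat\btheta\|_{\mathcal S_m}=\OP(1)$, by Theorem~\ref{thm}(i) and the bound $\|\by\|_{\mathcal S_{1/2}}=O(K^{3/2}\|\by\|_\infty)$ on $V_n$. So these two failures do not depend on how ($\mathcal C$.3)(iv) of \cite{BCC} is read.

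\section{Conclusion}\label{sec:concl}

Once it is bounded, the series estimator converges at the usual rate $\sqrt{K/\nu}+b_n$, in the norm dictated by the geometry. With undersmoothing it is asymptotically normal under every ergodic Gibbs measure of the model. The exact growth condition under which the unconstrained maximizer exists and stays bounded remains open for a general basis.

\bigskip
\centerline{\sc\large Supplementary Material}
\appendix

\section{Auxiliary lemmas}

Conditions \ref{C1}--\ref{C3} are in force and $n$ is large. Part (i) of Theorem~\ref{thm} uses only Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

\paragraph{Notation.} We omit $\bX$ from the arguments and write $\lambda(u)$, $S_\by(u)$, and so on. The positive constants $c,C$ do not depend on $n$, $u$ or $\by$. We use two further generic symbols.
\begin{itemize}
\item $Y_u$ is a variable of the form $\exp\{C+C\,\#(\bX\cap B(u,C))\}$. For instance $\lambda(u)\le Y_u$ for every configuration.
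\item $Z$ is a nonnegative variable, not depending on $\by$, each of whose moments is bounded in $n$.
\end{itemize}
Like constants, these symbols may be enlarged from one occurrence to the next. Taking products, moving $u$ by a bounded distance or adding a point only enlarges $Y_u$.

Let $W^-=\{u:B(u,\tilde R)\subset W\}$. By convexity, $|W\setminus W^-|=o(\nu)$ and $|W\oplus B(0,C)|\sim\nu$. Put
\[
\av F=\frac1\nu\int_WF(\bX-u)\dd u,\qquad D_uF=F(\bX\cup u)-F(\bX),\qquad \Gamma_\by(u)=\|\by\|+\sum_{v\in\bX}|f_\by(v-u)|,
\]
so that $|S_\by|\le\Gamma_\by$. The innovation of a function $k$ on a bounded set $U$ is
\[
I_U(k)=\sum_{u\in\bX\cap U}k(u,\bX\setminus u)-\int_Uk(u)\lambda(u)\dd u .
\]
Define $\bS(u)\in V_n$ and the score $\be\in V_n$ by $\langle\bS(u),\by\rangle=S_\by(u)$ and $\langle\be,\by\rangle=I_W(S_\by)$ for $\by\in V_n$.

\paragraph{Two forms of the GNZ formula.} Applying \eqref{gnz} to $k(u,\bx)F(\bx\cup u)$ gives
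\begin{equation}\label{ibp}
\EE[I_U(k)F]=\EE\int_Uk(u)\,D_uF\,\lambda(u)\dd u .
\end{equation}
Next let $\Lambda$ be a ball. On finite subsets of $\Lambda$, let $\mathrm d\bx$ be the measure $\sum_{j\ge0}\mathrm dx_1\cdots\mathrm dx_j/j!$, and set
\[
q(\bx)=\prod_{\{u,v\}\subset\bx}\phi(|u-v|),\qquad p(\bx)=\mathbf 1\{\bX\cap\Lambda=\emptyset\}\,q(\bx)\prod_{u\in\bx}\lambda(u).
\]
Applying \eqref{gnz} $j$ times on the event $\#(\bX\cap\Lambda)=j$ and summing over $j$ gives
\begin{equation}\label{dlr}
\EE[F(\bX\cap\Lambda)\,G(\bX\setminus\Lambda)]=\int F(\bx)\,\EE[p(\bx)\,G(\bX\setminus\Lambda)]\dd\bx .
\end{equation}
Thus $\bX\cap\Lambda$ has density $\EE p(\bx)$. Being a product of successive conditional intensities,
\begin{equation}\label{pbound}
p(\bx)\le\bar\lambda^{\#\bx}\,\mathbf 1\{\bX\cap\Lambda=\emptyset\}.
\end{equation}
Hence every ball is empty with positive probability, and $Y_u$ has moments of all orders. This also justifies every use of \eqref{ibp} below. From now on $\Lambda=B(0,2\tilde R)$.

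\begin{lemma}\label{lem:upper}
\begin{enumerate}[(i)]
\item For $p=2,4$, every configuration, every bounded $U$ and every $\by\in\mathcal S_m$,
\[
\int_UY_u\Gamma_\by(u)^p\dd u\le\|\by\|_p^p\int_{U\oplus B(0,C)}Y_u\dd u .
\]
The right side is at most $\nu Z\|\by\|_p^p$ if $U=W$, and at most $Y_v\|\by\|_p^p$ if $U=B(v,\tilde R)$. Moreover $\EE[Y_0\Gamma_\by(0)^2]$ and $\int C^{\#\bx}\Gamma_\by(0,\bx)^2\dd\bx$ are $O(\|\by\|^2)$.
\item If $k(u,\bx)$ depends only on $u$ and $\bx\cap B(u,C)$, then $\EE I_U(k)^2\le\int_U\EE[Y_uk(u)^2]\dd u$.
\item If $F$ is a real or $V_n$-valued function of $\bX\cap\Lambda$, then
\[
\EE\Big\|\av F-\int F(\bx)\av p(\bx)\dd\bx\Big\|^2\le\frac C\nu\int\|F(\bx)\|^2\,\bar\lambda^{\#\bx}\dd\bx .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By H\"older's inequality, $Y_u\Gamma_\by(u)^p\le Y_u\|\by\|_p^p+\sum_{v\in\bX}Y_v|f_\by(v-u)|^p$. Integrate over $u\in U$. Only points $v$ within distance $\tilde R$ of $U$ contribute. The sum of their $Y_v$ is at most $\int_{U\oplus B(0,C)}Y_u\dd u$, as one sees by spreading each term over $B(v,1)$. The last two bounds follow by integrating the first inequality at $u=0$ against $\mathrm d\bx$ and using \eqref{pbound}.

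(ii) and (iii) share one observation. Suppose $\xi_u$ is a function of $\bX\cap B(u,C)$ that is orthogonal to all functions of $\bX\setminus B(u,C)$. Then $\xi_u$ and $\xi_v$ are orthogonal when $|u-v|>2C$, so
\[
\EE\Big\|\int\xi_u\dd u\Big\|^2\le C\int\EE\|\xi_u\|^2\dd u .
\]
For (ii), take $\xi_u=I_{U\cap B(u,1)}(k)$, whose integral is $|B(0,1)|\,I_U(k)$. Orthogonality follows from \eqref{ibp}. The Cauchy--Schwarz inequality and \eqref{gnz} give $\EE\xi_u^2\le\int_{U\cap B(u,1)}\EE[Y_vk(v)^2]\dd v$.

For (iii), take for $\xi_u$, $u\in W$, the translates of $F-\int F(\bx)p(\bx)\dd\bx$. Orthogonality is \eqref{dlr}, and the second moment is bounded using \eqref{pbound}.
\end{proof}

Parts (i) and (ii), followed by a sum over an orthonormal basis of $V_n$, give
\begin{equation}\label{evar}
\EE\langle\be,\by\rangle^2\le C\nu\|\by\|^2\quad(\by\in V_n),\qquad \EE\|\be\|^2\le CK\nu .
\end{equation}

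\begin{lemma}\label{lem:lower}
With probability tending to one, there is a set $\mathcal U\subset W$ such that, for all $\by\in\mathcal S_m$,
\[
\int_{\mathcal U}S_\by(u)^2\dd u\ge c\nu\|\by\|^2,\qquad\text{and on $\mathcal U$,}\quad |S_\by(u)|\le\|\by\|_\infty,\quad\lambda(u;\by)\ge e^{-\|\by\|_\infty}.
\]
\end{lemma}

\begin{proof}
Let $O$ be the set of $u\in W^-$ such that $\bX\cap B(u,2\tilde R)=\emptyset$. Lemma~\ref{lem:upper}(iii) with $F=1$ and \eqref{pbound} give
\[
1+\oP(1)\le e^{\bar\lambda|\Lambda|}\av\mathbf 1\{\bX\cap\Lambda=\emptyset\}.
\]
So $|O|\ge c\nu$ with probability tending to one. Let $\mathcal I$ be the set of $v\in\bX\cap W^-$ with no other point in $B(v,2\tilde R)$. Then $\#\mathcal I-\beta|O|$ is the innovation on $W^-$ of $\mathbf 1\{\bx\cap B(u,2\tilde R)=\emptyset\}$, which is $\OP(\sqrt\nu)$ by Lemma~\ref{lem:upper}(ii). So $\#\mathcal I\ge c\nu$ as well.

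Let $\mathcal U$ be the disjoint union of $O$ and the annuli $v+\mathcal B$, $v\in\mathcal I$. We have $S_\by=y_0$ on $O$, and $S_\by(u)=y_0+f_\by(v-u)$ on $v+\mathcal B$. The hard core indicator equals one on $\mathcal U$. This gives the pointwise bounds, and
\[
\int_{\mathcal U}S_\by^2=|O|\,y_0^2+\#\mathcal I\int_{\mathcal B}(y_0+f_\by)^2\ge c\nu\|\by\|^2.\qedhere
\]
\end{proof}

We now describe how the score changes when a point is added. For $u\in W$ and $\by\in V_n$,
\[
\langle D_u\be,\by\rangle=S_\by(u)+\sum_{v\in\bX\cap W}f_\by(v-u)-\int_WD_u\{S_\by(v)\lambda(v)\}\dd v .
\]
Let $J_\by(u)$ be the same expression with $\mathbb R^d$ in place of $W$. The integrand vanishes outside $B(u,\tilde R)$. Hence $J_\by$ is translation invariant, has range $2\tilde R$, and equals $\langle D_u\be,\by\rangle$ on $W^-$. By Lemma~\ref{lem:upper}(i), applied to $\bX$ and to $\bX\cup u$, the integral is at most $Y_u\|\by\|$ in absolute value. Therefore
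\begin{equation}\label{add}
|J_\by(u)|+|\langle D_u\be,\by\rangle|\le Y_u\Gamma_\by(u),\qquad \Gamma_\by(u)\le Y_u\zeta_n\|\by\|,\qquad \|\bS(u)\|+\|D_u\be\|\le Y_u\zeta_n .
\end{equation}

\begin{lemma}\label{lem:var}
For all $\bz\in V_n$, $\EE\langle\be,\bz\rangle^2\ge c\nu\|\bz\|^2$.
\end{lemma}

\begin{proof}
We prove the bound on a fixed torus and then transfer it. Let $\mathbb T$ be the flat torus of side $10\tilde R$, and let $\bX^\circ$ be the point process on $\mathbb T$ with density proportional to $\beta^{\#\bx}q(\bx)$. It is translation invariant and satisfies \eqref{gnz} with the same $\lambda$, hence also \eqref{ibp}--\eqref{pbound}. Let $I^\circ$ be its innovation for $S_\bz$ on $\mathbb T$, and let
\[
\mathcal E=z_0\,\#\bX^\circ+\sum_{\{u,v\}\subset\bX^\circ}f_\bz(u-v).
\]
Since the density is at most $C\bar\lambda^{\#\bx}$, we have $\EE\mathcal E^2\le C\|\bz\|^2$. Since $D_u\mathcal E=S_\bz(u)$, formula \eqref{ibp} gives
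\[
\EE[I^\circ\mathcal E]=|\mathbb T|\,\EE[(S_\bz^2\lambda)(0,\bX^\circ)]\ge c\|\bz\|^2,
\]
where the lower bound keeps only configurations with at most one point. By the Cauchy--Schwarz inequality and \eqref{ibp} again,
\[
c\|\bz\|^2\le\EE(I^\circ)^2=|\mathbb T|\,\EE[(S_\bz J_\bz\lambda)(0,\bX^\circ)].
\]

The last integrand depends only on the points in $\Lambda$. By \eqref{dlr}, the density of $\bX^\circ\cap\Lambda$ is at most $\bar\lambda^{\#\bx}q(\bx)$. The density of $\bX\cap\Lambda$ is at least $\mathrm P\{\bX\cap B(0,3\tilde R)=\emptyset\}\beta^{\#\bx}q(\bx)$. So the first law has a density $\rho\le Y_0$ with respect to the second. Put $k(u)=\rho((\bX-u)\cap\Lambda)\,S_\bz(u)$. Then \eqref{ibp} gives
\[
\EE[I_{W^-}(k)\,\langle\be,\bz\rangle]=|W^-|\,\EE[(kJ_\bz\lambda)(0,\bX)]=|W^-|\,\EE[(S_\bz J_\bz\lambda)(0,\bX^\circ)]\ge c\nu\|\bz\|^2 .
\]
By Lemma~\ref{lem:upper}, $\EE I_{W^-}(k)^2\le C\nu\|\bz\|^2$. The Cauchy--Schwarz inequality completes the proof.
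\end{proof}

The next lemma rests on two standard facts \cite{Krengel}. Translations act strongly continuously on the space $L^2$ of square integrable functions of a stationary process $\bX$. If $\bX$ is ergodic and \ref{C1} holds, then $\av F\to\EE F$ in $L^2$ for every $F\in L^2$. Since averaging is a contraction, this convergence is uniform on relatively compact subsets of $L^2$.

\begin{lemma}\label{lem:lln}
Let $\bX$ be ergodic and $\zeta_n^2/\nu\to0$. Let $G=G_n$ be a function of $\bX\cap\Lambda$ with $|G|\le Y_0\Gamma_\bz(0)$, where $\bz=\bz_n\in V_n$ and $\|\bz\|\le C$. Then $F=G\,\bS(0)$ satisfies $\EE\|\av F-\EE F\|^2\to0$.
\end{lemma}

\begin{proof}
Put $\Delta(\bx)=\av p(\bx)-\EE p(\bx)$. By \eqref{dlr}, Lemma~\ref{lem:upper} and \eqref{add}, $\av F-\EE F$ equals $\int F\Delta\dd\bx$ up to an error with second moment $O(\zeta_n^2/\nu)$. Testing against unit vectors $\by$, for which $\int S_\by(0,\bx)^2\dd\bx\le C$, we get
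\[
\EE\Big\|\int F\Delta\dd\bx\Big\|^2\le C\int G(\bx)^2\,\EE\Delta(\bx)^2\dd\bx\le C\sup_\bx\,(2\bar\lambda)^{-2\#\bx}\,\EE\Delta(\bx)^2 .
\]
The variables $\lambda(u)$ are bounded and depend continuously on $u$ in $L^2$. For a fixed $j$, the numbers $q(\bx)$ with $\#\bx=j$ are bounded. So $\{p(\bx):\#\bx=j\}$ is relatively compact in $L^2$. By \eqref{pbound}, so is the whole family $\{(2\bar\lambda)^{-\#\bx}p(\bx)\}$. Hence the supremum tends to zero.
\end{proof}

\section{The linearized estimating equation}

Write $\bt=\btheta^\star-\btheta_K^\star$ and $\lambda_K(u)=\lambda(u;\btheta_K^\star)$. We have $\|\bt\|=b_n$, $\|\bt\|_\infty\le Ca_K$ and $\|\btheta_K^\star\|_\infty\le C$. By the mean value theorem,
\begin{equation}\label{tail}
|\lambda(u)-\lambda_K(u)|\le Y_u|S_\bt(u)| .
\end{equation}
Consider the symmetric operators on $V_n$
\[
\hat A=\av\{\lambda(0)\,\bS(0)\otimes\bS(0)\},\qquad A=\EE[\lambda_K(0)\,\bS(0)\otimes\bS(0)].
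\]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} show that $c\le A\le C$, and that $\hat A\ge c_0$ with probability tending to one, for some constant $c_0>0$. By \eqref{tail}, $\|\EE\hat A-A\|\le Ca_K$. For a unit vector $\ell\in V_n$, put
\[
\sigma_\ell^2=\nu^{-1}\EE\langle\be,A^{-1}\ell\rangle^2 .
\]
By \eqref{evar} and Lemma~\ref{lem:var}, $c\le\sigma_\ell\le C$. Let $\ell_r$ be the unit vector such that $f_\by(x)=\zeta_n(r)\langle\ell_r,\by\rangle$ for $|x|=r$ and $\by\in V_n$. In orthonormal coordinates $\mathbf A=\nu A$ and $\boldsymbol\Sigma$ is the covariance of $\be$, so
\begin{equation}\label{sn}
s_n(r)=\zeta_n(r)\,\nu^{-1/2}\sigma_{\ell_r}\asymp\zeta_n(r)\,\nu^{-1/2}.
\end{equation}

Ergodicity gives no rate for $\hat A-A$. We therefore linearize with the random Hessian, made invertible for all configurations. With $\alpha$ the smallest eigenvalue of $\hat A$, put
\[
H=\hat A+(c_0-\alpha)_+\mathrm{Id},\qquad \bh=\nu^{-1}H^{-1}\be,\qquad T_\ell=\sqrt\nu\,\langle\ell,\bh\rangle .
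\]
Then $H\ge c_0$ always, and $H=\hat A$ with probability tending to one.

\begin{proposition}\label{prop}
If $\zeta_n^2/\nu\to0$, then $\EE T_\ell^4\le C$ for all unit vectors $\ell\in V_n$. If moreover $\bX$ is ergodic, then $T_\ell/\sigma_\ell\xrightarrow{d}\mathcal N(0,1)$ along every deterministic sequence of unit vectors.
\end{proposition}

\begin{proof}
Fix $\ell$ and put $\hat\bz=H^{-1}\ell$. Then $\|\hat\bz\|\le C$ and $T=T_\ell=\nu^{-1/2}\langle\be,\hat\bz\rangle$. Set
\[
\kappa=\zeta_n\nu^{-1/2}\to0,\qquad \mu=\sup_{\|\ell\|=1}\|T_\ell\|_{L^4},\qquad M=1+|T|+\|\bh\|/\kappa .
\]
The number $\mu$ is finite for each $n$. Since $\nu\|\bh\|^2$ is a sum of $K+1\le C\zeta_n^2$ variables of the form $T_\ell^2$, we have $\|M\|_{L^4}\le C(1+\mu)$.

\smallskip\noindent\emph{Step 1: adding a point.} Lemma~\ref{lem:upper}(i) on $B(u,\tilde R)$ gives $\|D_u\hat A\|\le Y_u/\nu$ in operator norm. The smallest eigenvalue is $1$-Lipschitz, so $\|D_uH\|\le Y_u/\nu$ too. With $H^+=H(\bX\cup u)$,
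\[
D_u\hat\bz=-(H^+)^{-1}(D_uH)\hat\bz,\qquad D_u\bh=(H^+)^{-1}\{\nu^{-1}D_u\be-(D_uH)\bh\}.
\]
Hence $\|D_u\hat\bz\|\le Y_u/\nu$. Since $(H^+)^{-1}\ell=\hat\bz+D_u\hat\bz$, the bounds \eqref{add} give, for $u\in W$,
\begin{equation}\label{DT}
|D_uT-\nu^{-1/2}\langle D_u\be,\hat\bz\rangle|\le\nu^{-1/2}Y_u(\zeta_n/\nu+\|\bh\|)\le\nu^{-1/2}\kappa Y_uM .
\end{equation}
Writing $\Gamma=\Gamma_{\hat\bz}(u)$, we deduce from \eqref{add} the two bounds
\begin{equation}\label{DT2}
|D_uT|\le\nu^{-1/2}Y_u(1+\Gamma)M,\qquad |D_uT|\le\kappa Y_uM .
\end{equation}

\smallskip\noindent\emph{Step 2: integration by parts.} Let $\psi$ satisfy $|\psi^{(j)}(t)|\le C(1+|t|)^{3-j}$ for $j=0,1,2$. Apply \eqref{ibp} to each coordinate of $\psi(T)\hat\bz$:
\[
\EE[T\psi(T)]=\nu^{-1/2}\,\EE\int_W\Big\{S_{\hat\bz}(u)\,D_u\psi(T)+\langle\bS(u),D_u\hat\bz\rangle\,\psi(T+D_uT)\Big\}\lambda(u)\dd u .
\]
The second term in braces is at most $\nu^{-1/2}\kappa Y_uM^3$ in modulus. For the first, use Taylor's formula with \eqref{DT}, bounding $(D_uT)^2$ by the product of the two bounds in \eqref{DT2}:
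\[
|D_u\psi(T)-\nu^{-1/2}\psi'(T)\langle D_u\be,\hat\bz\rangle|\le\nu^{-1/2}\kappa Y_u(1+\Gamma)M^3 .
\]
Define the random bilinear form
\[
Q(\by,\by')=\frac1\nu\int_WS_\by(u)\,\langle D_u\be,\by'\rangle\,\lambda(u)\dd u .
\]
Lemma~\ref{lem:upper}(i) holds for all $\by$ at once, so it applies to the random vector $\hat\bz$. It gives $|Q(\by,\by')|\le Z\|\by\|\|\by'\|$ and $\int_WY_u(1+\Gamma^2)\dd u\le\nu Z$. By H\"older's inequality,
\begin{equation}\label{stein}
\big|\EE[T\psi(T)]-\EE[Q(\hat\bz,\hat\bz)\psi'(T)]\big|\le\kappa\,\EE[ZM^3]\le C\kappa(1+\mu)^3 .
\end{equation}
Taking $\psi(t)=t^3$ and the supremum over $\ell$ yields $\mu^4\le C(1+\mu)^3$. Hence $\mu\le C$.

\smallskip\noindent\emph{Step 3: the limit.} Let $\bz=A^{-1}\ell$. Lemma~\ref{lem:lln} with $G=\lambda(0)S_\bz(0)$ shows that $\|\hat A\bz-\ell\|=\oP(1)$. Hence $\hat\bz-\bz=H^{-1}(\ell-H\bz)$ has norm $\oP(1)$, and $Q(\hat\bz,\hat\bz)-Q(\bz,\bz)=\oP(1)$.

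Next, $Q(\bz,\bz)$ differs from $\langle\bz,\av\{\lambda(0)J_\bz(0)\bS(0)\}\rangle$ only through $W\setminus W^-$, so by $o(1)$ in $L^1$. Lemma~\ref{lem:lln} with $G=\lambda(0)J_\bz(0)$ then gives $Q(\bz,\bz)-\EE Q(\bz,\bz)=\oP(1)$. By \eqref{ibp}, $\EE Q(\bz,\bz)=\sigma_\ell^2$. Since $|Q(\hat\bz,\hat\bz)|\le Z$, we obtain $Q(\hat\bz,\hat\bz)-\sigma_\ell^2\to0$ in $L^1$.

Now \eqref{stein} with $\psi(t)=e^{i\tau t}$ reads $\EE[Te^{i\tau T}]-i\tau\sigma_\ell^2\,\EE e^{i\tau T}\to0$. Every subsequence has a further one along which $\sigma_\ell\to\sigma>0$ and $T$ converges in law. As $T$ is bounded in $L^4$, the limiting characteristic function $\chi$ satisfies $\chi'(\tau)=-\sigma^2\tau\chi(\tau)$. The limit is therefore $\mathcal N(0,\sigma^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

We work on the event of Lemma~\ref{lem:lower}. Let $\Phi(t)=e^t-1-t$. Then $\Phi(t)\ge t^2/(2+|t|)$ for all real $t$. This is clear for $t\ge0$, and for $t=-s<0$ it is the elementary inequality $(2+s)e^{-s}\ge2-s$.

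\medskip\noindent(i) The gradient of $\LPL$ at $\btheta_K^\star$ is $\be_K=\be+\int_W(\lambda-\lambda_K)\bS$. By \eqref{tail}, Lemma~\ref{lem:upper}(i) and \eqref{evar},
\[
\|\be_K\|\le\|\be\|+\nu Zb_n=\OP(\nu\varepsilon_n).
\]
Let $\by\in V_n$. Restricting the integral of the nonnegative function $\Phi$ to $\mathcal U$, we get
\[
\LPL(\btheta_K^\star+\by)-\LPL(\btheta_K^\star)=\langle\be_K,\by\rangle-\int_W\Phi(S_\by)\lambda_K\le\|\be_K\|\|\by\|-\frac{c\nu\|\by\|^2}{1+\|\by\|_\infty}.
\]
Whenever the left side is nonnegative, it follows that
\begin{equation}\label{key}
\|\by\|\le\xi_n(1+\|\by\|_\infty),\qquad \xi_n=C\|\be_K\|/\nu=\OP(\varepsilon_n).
\end{equation}
Taking $\by=\hat\btheta-\btheta_K^\star$ proves the first assertion.

If $\zeta_n\varepsilon_n\to0$, then $\zeta_n\xi_n\le1/2$ with probability tending to one. In that case \eqref{key} gives $\|\by\|\le2\xi_n$ and $\|\by\|_\infty\le2\zeta_n\xi_n$. So the set $\{\LPL\ge\LPL(\btheta_K^\star)\}$ is compact and contains a maximizer. The maximizer is unique because $\LPL$ is strictly concave, by Lemma~\ref{lem:lower}.

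\medskip\noindent(ii) It suffices to work on the event where $H=\hat A$ and $\hat\btheta$ is a maximizer with $\|\hat\btheta\|_\infty\le L$. Here $L$ is arbitrary and fixed, and constants may depend on it. Put
\[
\bd=\hat\btheta-\btheta_K^\star-\bh,\qquad a=S_{\hat\btheta-\btheta^\star}(u),\qquad s=S_\bh(u),
\]
so that $a-s=S_\bd-S_\bt$. The gradient of $\LPL$ vanishes at $\hat\btheta$, which means $\be=\int_W(e^a-1)\lambda\,\bS$. The definition of $\bh$ means $\be=\int_Ws\lambda\,\bS$. Hence
\[
\int_WS_\bd\,(e^a-1-s)\,\lambda=0 .
\]
We can write
\[
e^a-1-s=\gamma\,(a-s)+\omega,\qquad e^{-1-|a|}\le\gamma\le e^{1+|a|},\qquad|\omega|\le e^{|a|}s^2 .
\]
Indeed, if $|s|\le1$, take $\omega=\Phi(s)$ and apply the mean value theorem to $e^a-e^s$. If $|s|>1$, take $\gamma=1$ and $\omega=\Phi(a)$. We have $e^{|a|}\le Y_u$ everywhere and $|a|\le C$ on $\mathcal U$. So Lemma~\ref{lem:lower}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:upper}(i) give
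\[
c\nu\|\bd\|^2\le\int_W\gamma S_\bd^2\,\lambda=\int_WS_\bd\,(\gamma S_\bt-\omega)\,\lambda\le\nu Z\|\bd\|\,(b_n+\|\bh\|_4^2).
\]
Since $f_\bh(x)=\zeta_n(|x|)\,\nu^{-1/2}T_{\ell_{|x|}}$, Proposition~\ref{prop} gives $\EE\|\bh\|_4^4\le C\eta_n/\nu^2=o(1/\nu)$. Together with $\nu b_n^2\to0$, this shows that $\|\bd\|=\oP(\nu^{-1/2})$. By \eqref{sn},
\[
\frac{\hat g(r)-g_K(r)}{s_n(r)}=\frac{\sqrt\nu\,\langle\ell_r,\bh+\bd\rangle}{\sigma_{\ell_r}}=\frac{T_{\ell_r}}{\sigma_{\ell_r}}+\oP(1),
\]
which converges in law to $\mathcal N(0,1)$ by Proposition~\ref{prop}.\qed

\end{document}
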